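\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\nh}{\hat{n}}
\newcommand{\nat}{n_{\text{at}}}

\begin{document}

\title{Isolating the Non-Linearity of Gravity with Atom Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom interferometers have been proposed as laboratory probes of the non-linear term of general relativity, but that term is hidden under the Newtonian field of nearby matter. We show how to separate the two for any distribution of matter outside the vacuum chamber. A spherical array of gradiometers has the mean phase $(3+\gamma-2\beta)\,krT^2g^2/3c^2$, and its first-order Newtonian background falls exponentially with the order of the array at no cost in shot noise. In an example, the bound on this background is twelve orders of magnitude below that for three orthogonal gradiometers. The remaining tidal term can be removed with a field map $10^4$ times coarser than the target accuracy. We also find the sharp quantum limit for measuring $\beta$ in an unknown background. It is set by the width of the chamber, and the array can approach it to within a factor of three.
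\end{abstract}

\maketitle

The post-Newtonian structure of general relativity (GR) has been tested mainly with astronomical bodies, whose Newtonian fields are simple \cite{Will}. Dimopoulos, Graham, Hogan and Kasevich (DGHK) proposed to bring these tests into the laboratory \cite{DGHK,DGHK2}. They computed the relativistic phase of a vertical atom interferometer and forecast its reach for the parametrized post-Newtonian (PPN) parameters $\beta$ and $\gamma$. Since then, atom interferometers have resolved tidal phases and tested the equivalence principle at the $10^{-12}$ level \cite{Asenbaum}. The PPN calculation has been extended to other pulse sequences \cite{Werner}, exact phases have been found in flat space-time, and phase shear has been related to curvature \cite{Swan}.

These PPN calculations take the Earth to be spherical. In a real laboratory the non-linear term appears as a gradient of order $g^2/c^2=1.07\times10^{-15}\,\text{s}^{-2}$, while the Newtonian gradient can vary by $10^{-7}\,\text{s}^{-2}$ along a 10m tower \cite{Werner2}. DGHK suggested adding three orthogonal gradiometers, and noted that this works only if the Newtonian field varies slowly. The same trace underlies Paik's null test of the inverse-square law \cite{Paik} and has been considered for space missions \cite{space}. To our knowledge, no atom interferometer scheme has been shown to reject an arbitrary background to the required level, and the best possible precision is not known.

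In this letter we address both problems. We show that, at the order of interest, an experiment in an unknown background can identify only the combination $2\beta-\gamma-1$. We give an array that measures it, with an explicit error bound that replaces the assumption of slow variation. We then derive a precision limit that holds for every pulse sequence, trap and entangled state. Table \ref{Tab: beta} gives the resulting numbers.

\begin{table}
\begin{center}
\begin{tabular}{|l|ccc|}
\hline
Experiment & radius & $\delta\beta$, unknown & forecast\\
 & & background & of \cite{DGHK}\\
\hline
10m tower & 5cm & $\geq 200$ & $10^{-1}$\\
100m tower & 10cm & $\geq 15$ & $10^{-4}$\\
100m, entangled & 10cm & $\geq 0.015$ & $10^{-6}$\\
\hline
array, 200 recoils & 15m & $0.12$ & \\
array, 630 recoils & 15m & $0.06$ & \\
\hline
\end{tabular}
\caption{\label{Tab: beta} Statistical error on $\beta$ at fixed $\gamma$ for $10^{12}$ atoms of $^{87}$Rb. The tower rows are the lower bound of Eqn.~\ref{Eqn: tube}, for illustrative tube radii and flight times of 2.68s (10m) and 9s (100m). The third row uses entangled groups of $10^6$ atoms. The array rows are shot-noise values for a flight time of 2.68s and unit contrast.}
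\end{center}
\end{table}

We start from the static PPN metric in isotropic coordinates $\vec y$, with $\hbar=c=1$:
\begin{equation}
\label{Eqn: metric}
ds^2=(1+2\phi+2\beta\phi^2)dt^2-(1-2\gamma\phi)d\vec y^{\,2}.
\end{equation}
GR has $\beta=\gamma=1$. No symmetry is assumed. The potential $\phi$ is that of all the matter, including post-Newtonian corrections to its density, and it is harmonic in the vacuum chamber. As in \cite{DGHK}, we omit the Earth's rotation and the other PPN parameters. Let the atoms stay within a distance $L$ of the origin, and let $\Gamma\approx3\times10^{-6}\,\text{s}^{-2}$ bound the gravity gradient in the chamber. We want accelerations of order $g^2L$. We drop corrections to them of relative size $\Gamma L/g\lesssim10^{-5}$ or $\phi\sim10^{-9}$.

Set $\chi=\phi-\phi(0)$, and rescale $t$ and $\vec y$ so that the metric is Minkowskian at the origin, as in \cite{Werner}. Then
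\begin{equation}
ds^2=(1+2V)\left[dt^2-\big(1-2(1+\gamma)\chi\big)d\vec y^{\,2}\right]
\end{equation}
with $V=\chi+\beta\chi^2$. A constant factor $1+O(\phi(0))$ has been absorbed in $\chi$, which remains harmonic. This factor gives the largest PPN phase of \cite{DGHK}. It cannot be told apart from a change of all masses by about one part in $10^9$.

Now $\chi=\vec g\cdot\vec y+O(\Gamma L^2)$, where $\vec g=g\hat z$ points upward. The special conformal map
\begin{equation}
\label{Eqn: map}
\vec x=\vec y+(1+\gamma)\left[\tfrac12\,\vec g\,|\vec y|^2-(\vec g\cdot\vec y)\,\vec y\right]
\end{equation}
gives $d\vec x^{\,2}=(1-2(1+\gamma)\vec g\cdot\vec y)\,d\vec y^{\,2}$ to first order in $g$, so
\begin{equation}
\label{Eqn: flat}
ds^2=(1+2V)(dt^2-d\vec x^{\,2}).
\end{equation}
The neglected part of the spatial metric is $O(\Gamma L^2)$. It changes an atom's Lagrangian by $mv^2\Gamma L^2$ and an optical phase by $k\Gamma L^3$. In a fountain, where $v^2\sim g^2T^2\sim gL$, both are corrections of relative size $\Gamma L/g$. Inverting Eqn.~\ref{Eqn: map} and substituting in $V$, we find
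\begin{align}
\label{Eqn: V}
V&=\chi(\vec x)+(\beta+\gamma+1)g^2z^2-\tfrac12(1+\gamma)g^2|\vec x|^2,\\
\label{Eqn: Poisson}
\nabla^2V&=\kappa\equiv(2\beta-\gamma-1)g^2 .
\end{align}

Maxwell's equations are conformally invariant, so light in the metric of Eqn.~\ref{Eqn: flat} behaves as it does in flat space. Distances in $\vec x$ are radar distances, and all of gravity is contained in $V$. Moving masses around changes $V$ by a harmonic function, so only $\kappa$ can be identified without knowing them.

The meaning of $\kappa$ follows from the optical geometry of static space-times \cite{optical}. For any metric $N^2(dt^2-d\sigma^2)$ with $N^2=1+2V$, the Ricci component along the static observers is
\begin{equation}
R_{\hat0\hat0}=N^{-4}\,\nabla_\sigma\cdot(N\nabla_\sigma N)=N^{-4}\,\nabla_\sigma^2V .
\end{equation}
Thus $\kappa$ is an invariant. It vanishes in GR because the non-linear term, measured by $\beta$, cancels the other two in Eqn.~\ref{Eqn: Poisson}.

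{\it Experimental Setup.}--Each element of the array is an ordinary gradiometer along an axis $\nh$. Two clouds are displaced by $\pm r\nh$ from a center that follows the fountain trajectory $\vec x_0(t)=-\frac12gt^2\hat z$. Bragg pulses at $t=-T,0,T$ form a Mach-Zehnder interferometer with momentum transfer $k\nh$. The middle pulse uses a parallel beam through the apex. We add $-k\nh/2m$ to the launch velocity so that the arms open symmetrically. In a uniform field the arms of the first cloud are then
\begin{equation}
\label{Eqn: arms}
\vec x_\pm=\vec x_0+\rho_\pm\nh,\quad \rho_\pm=r\pm\frac s2,\quad s=\frac km(T-|t|).
\end{equation}
Those of the second follow from $\nh\to-\nh$. Let $\Phi(\nh)$ be the phase of arm $+$ relative to arm $-$. The sum $\Phi(\nh)+\Phi(-\nh)$ is the usual gradiometer signal, from which the laser phases cancel.

We pulse both counterpropagating beams with the same Gaussian envelope $f$. The two-photon coupling is proportional to
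\begin{equation}
f(t-\nh\cdot\vec x)f(t+\nh\cdot\vec x)\,e^{i(\omega_1+\omega_2)\nh\cdot\vec x-i(\omega_1-\omega_2)t},
\end{equation}
with $t$ counted from the middle of the pulse. The envelope factorizes into a function of $t$ and a function of $\vec x$. The pulse is therefore simultaneous along the beam, despite the finite speed of light. The sum $\omega_1+\omega_2$ sets $k$ and is held fixed, while the difference is stepped to follow the Doppler shift. As in \cite{DGHK}, we work semiclassically and in the limit of short pulses.

An array of odd order $\ell\geq3$ is a set of directions $\nh_a$ with weights $\mu_a>0$, symmetric under $\nh\to-\nh$. We require that $\langle P\rangle\equiv\sum_a\mu_aP(\nh_a)$ equal the spherical mean of every polynomial $P$ of degree at most $\ell$. Three orthogonal axes give $\ell=3$. Lebedev's rules give $\ell=17$, $23$ and $29$ with 55, 97 and 151 axes \cite{Lebedev}. For any odd $\ell$, Gauss-Legendre nodes in $n_z$ and equally spaced azimuths give $(\ell+1)^2/4$ axes. This is within a factor of two of the minimum, since at least $(\ell+1)(\ell+3)/8$ are needed \cite{DGS}. With fewer, a nonzero homogeneous polynomial of degree $(\ell-1)/2$ would vanish on all the axes, and its square would average to zero.

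The arms stay within $b=r+kT/2m$ of the center. We assume that no matter lies within a distance $d>b$ of the path $\vec x_0(t)$, and that the density elsewhere is at most $\varrho$. We write $q=b/d$.

{\it Interferometer Phase Shifts.}--The Hamiltonian of an atom in the metric of Eqn.~\ref{Eqn: flat} is
\begin{equation}
H=m\sqrt{1+2\mathcal E}\simeq m+m\mathcal E-\tfrac12m\mathcal E^2,
\end{equation}
where $\mathcal E=p^2/2m^2+V$. We split the potential as
\begin{equation}
V=gz+W,\qquad W=h+\tfrac16\kappa|\vec x|^2,
\end{equation}
with $h$ harmonic and $\nabla W(0)=0$. Newtonian motion in the potential $gz$ gives a closed interferometer with phase $-kgn_zT^2$. The rest, $\delta H=mW-\frac12m\mathcal E^2$, is a perturbation. In the interaction picture it multiplies the overlap of the arms by $U_-^\dagger U_+$, where $U_\pm$ is the time-ordered exponential of $-i\int\delta H_\pm dt$ \cite{Ufrecht}. This accounts for the propagation, laser and separation phases together. The first-order phase is $-\int(\delta H_+-\delta H_-)dt$, evaluated on Eqn.~\ref{Eqn: arms}.

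Along these arms, neglecting $W$ in $\mathcal E$,
\begin{align}
\mathcal E_\pm&=\tfrac12\dot\rho_\pm^2+gn_z(\rho_\pm-t\dot\rho_\pm)\nonumber\\
&=\frac{k^2}{8m^2}+gn_z\left(r\pm\frac{kT}{2m}\right).
\end{align}
Both values are constant over the whole sequence, so the relativistic phase is $mT(\mathcal E_+^2-\mathcal E_-^2)$. Altogether,
\begin{align}
\label{Eqn: phase}
\Phi(\nh)={}&-kgn_zT^2\left(1-\frac{k^2}{4m^2}\right)+2krT^2g^2n_z^2\nonumber\\
&-m\int_{-T}^{T}\big[W(\vec x_+)-W(\vec x_-)\big]dt+\Phi_2 .
\end{align}
The term $\Phi_2$ is of second order in $W$. It follows from the second term of the Magnus expansion and $[x_i(t),x_j(t')]=-i\delta_{ij}(t-t')/m$. With $\vec F_\pm=\nabla W(\vec x_\pm)$,
\begin{equation}
\label{Eqn: second}
\Phi_2=\frac m2\iint\limits_{t'<t}(t-t')\,(\vec F_+-\vec F_-)_t\cdot(\vec F_++\vec F_-)_{t'}\,dt\,dt' .
\end{equation}
Table \ref{Tab: phases} lists the sizes of these terms.

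\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
& Phase Shift & Size (rad) & Array mean (rad)\\
\hline
1. & $-kgn_zT^2$ & $9\times10^{10}$ & $0$\\
2. & first order in $h$ & $7\times10^{4}$ & below $3\times10^{-8}$\\
3. & $\Phi_2$ & $\lesssim1$ & $0.1$ (subtracted)\\
4. & $2krT^2g^2n_z^2$ & $5\times10^{-5}$ & $1.6\times10^{-5}$\\
5. & first order in $\kappa$ & $\sim10^{-5}$ & $-8\times10^{-6}$\\
6. & $k^3gn_zT^2/4m^2$ & $3\times10^{-6}$ & $0$\\
\hline
\end{tabular}
\caption{\label{Tab: phases} The terms of Eqn.~\ref{Eqn: phase} for $^{87}$Rb with $T=1.34$s, $r=2.5$m, $k=5.1\times10^9\,\text{m}^{-1}$, $d=15$m and $\ell=29$. Term 5 is evaluated for $\kappa=g^2$.}
\end{center}
\end{table}

We now average over the array. Terms odd in $\nh$ cancel, and $\langle n_z^2\rangle=\frac13$. The quadratic part of $W$ has mean $\kappa(|\vec x_0|^2+\rho_\pm^2)/6$. Since $\rho_+^2-\rho_-^2=2rs$ and $m\int s\,dt=kT^2$, it contributes $-\kappa krT^2/3$.

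It remains to bound the contribution of $h$. At each instant the arms of all the interferometers lie on two spheres about $\vec x_0(t)$, and a harmonic function has the same mean on both. The polynomial $h-\chi$ is harmonic and of degree two, so its mean cancels exactly between the arms. A mass $dM$ at $\vec x_0+R\hat R$ contributes
\begin{equation}
-G\,dM\sum_{\nu=0}^\infty\frac{\rho^\nu}{R^{\nu+1}}P_\nu(\nh\cdot\hat R)
\end{equation}
to $\chi(\vec x_0+\rho\nh)$. The term $\nu=0$ cancels between the arms. The array removes all odd $\nu$ and all $1\leq\nu\leq\ell$. For the remaining terms, $\nu=2p>\ell$, we use $|\langle P_{2p}\rangle|\leq1$ together with
\begin{align}
|\rho_+^{2p}-\rho_-^{2p}|&\leq p\,b^{2p-2}\,|\rho_+^2-\rho_-^2|=2p\,b^{2p-2}rs,\\
\int\frac{dM}{R^{2p+1}}&\leq\frac{4\pi\varrho}{(2p-2)\,d^{2p-2}} .
\end{align}
Integrating over time gives our main result,
\begin{equation}
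\label{Eqn: main}
\langle\Phi\rangle-\langle\Phi_2\rangle=\frac{krT^2}{3}\Big[(3+\gamma-2\beta)g^2+\Delta\Big],
\end{equation}
where the background obeys
\begin{align}
\label{Eqn: bound}
|\Delta|&\leq12\pi G\varrho\sum_{2p>\ell}\frac{p}{p-1}\,q^{2p-2}\nonumber\\
&\leq12\pi G\varrho\,\frac{\ell+1}{\ell-1}\,\frac{q^{\ell-1}}{1-q^2}.
\end{align}
This bound covers the Earth, the building and the chamber walls together. It involves no expansion in the arm separation or in the distance fallen.

The GR coefficient in Eqn.~\ref{Eqn: main} is 2, whereas Newton's theory gives 0. The value 2 can be checked for short $T$ in an accelerated laboratory in flat space, where $\kappa$ also vanishes. Along the vertical, the local values of $k$, $g$ and $T$ scale as $N^{-1}$, $N^{-1}$ and $N$, so the gradiometer reads zero. Each horizontal beam falls through an angle $gr$ between the center and a cloud, which gives $krT^2g^2$. The mean over three axes is $\frac23krT^2g^2$, as required.

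This check also shows that a nonzero sum is not by itself evidence of non-linearity. The test lies in its value: with $\gamma=1$, a metric without the $\phi^2$ term gives 4. The divergence of the coordinate acceleration, $-2(\beta+\gamma)g^2$, which motivated the three-axis proposal, is not the measured quantity.

{\it Measurement Strategies.}--Take $\varrho=2.3\times10^4\,\text{kg/m}^3$, which exceeds the density of osmium, so that $12\pi G\varrho=5.4\times10^{10}g^2$. For $b=5$m and $d=15$m, Eqn.~\ref{Eqn: bound} limits $|\Delta|/g^2$ to $1.4\times10^{10}$ with three axes. The limits for $\ell=17$, $23$ and $29$ are $1.6\times10^3$, $2.2$ and $3\times10^{-3}$. Higher orders allow a smaller chamber. For example, $\ell=199$ gives less than $3\times10^{-3}$ at $q=0.85$.

The weakness of three axes is real. For short $T$, a point mass $M$ on one of them has $\langle P_4\rangle=7/12$ and gives $|\Delta|\simeq7GMr^2/R^5$. With $r=5$m, a mass of 70 grams at 15m already gives $|\Delta|\simeq g^2$.

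Exponential rejection is also possible with three axes, if several baselines are used. Replace $(r,k)$ by $(jr,jk)$ for $j=1,\dots,J$, with $Jq<1$, and combine the mean phases with the weights
\begin{equation}
A_j=\frac1{j^2}\prod_{i\neq j}\frac{i^2}{i^2-j^2}.
\end{equation}
The signal scales as $j^2$. A multipole of degree $2p$ scales as $j^{2p}$, so it is multiplied by $C_p=\sum_jA_jj^{2p}$. By Lagrange's formula, $\sum_{p\geq1}C_pq^{2p-2}=Q(0)$, where $Q(\zeta)$ is the polynomial that interpolates $1/(1-q^2\zeta)$ at $\zeta=1,4,\dots,J^2$. The polynomial $1-(1-q^2\zeta)Q(\zeta)$ has degree $J$, vanishes at these points, and equals 1 at $\zeta=q^{-2}$. Hence
\begin{equation}
Q(0)=1-(-1)^J\prod_{j=1}^J\frac{j^2q^2}{1-j^2q^2}.
\end{equation}
So $C_1=1$, $C_2=\dots=C_J=0$, and the other $C_p$ share one sign. Eqn.~\ref{Eqn: main} then holds for the combination, with
\begin{equation}
|\Delta|\leq12\pi G\varrho\,\frac{J+1}{J}\prod_{j=1}^J\frac{j^2q^2}{1-j^2q^2}.
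\end{equation}
This is about $0.02g^2$ for $J=10$ and $q=1/20$. The cost is that the signal is only that of the shortest baseline.

The term $\Phi_2$ does not average away, but it carries an extra factor of $\Gamma T^2$. It can be computed from a map of the gradient inside the chamber, made for example with short-$T$ runs as in \cite{DGHK}. Suppose that the map is accurate to $\delta\Gamma$, and that $\Gamma$ bounds both the mapped and the true gradient. We have $|\vec F_+-\vec F_-|\leq\Gamma s$ and $|\vec F_\pm|\leq\Gamma L$, and the errors obey the same inequalities with $\delta\Gamma$. Also $\frac m2\int s\,(t+T)^2dt=\frac7{12}kT^4$. The error in Eqn.~\ref{Eqn: second} is therefore at most $\frac76kLT^4\Gamma\,\delta\Gamma$, and for the spherical array
\begin{equation}
|\delta\kappa|_{\text{map}}\leq\frac{7L}{2r}\,\Gamma T^2\,\delta\Gamma .
\end{equation}
The coefficient of $\delta\Gamma$ is below $10^{-4}$ for the parameters of Table \ref{Tab: phases}. A map good to $10^{-12}\,\text{s}^{-2}$ thus suffices for a measurement at $10^{-16}\,\text{s}^{-2}$. Each higher order in $W$ carries another factor of $\Gamma T^2$ and can be taken from the same map.

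If $\nat$ atoms are shared among the directions in proportion to $\mu_a$, the variance of $\langle\Phi\rangle$ is $\sum_a\mu_a^2/(\mu_a\nat)=1/\nat$ for every $\ell$. At fixed $b$ the signal is largest for $r=b/2$ and $kT=mb$, which gives
\begin{equation}
\label{Eqn: noise}
\delta\kappa=\frac{3}{krT^2\sqrt{\nat}}=\frac{6}{mTb^2\sqrt{\nat}}.
\end{equation}
For $b=5$m and $T=1.34$s this choice requires about 630 photon recoils, and it gives the last row of Table \ref{Tab: beta}. The row above it uses $r=4.2$m.

{\it Precision Limit.}--We now ask how well any experiment with atoms can do. Let the atoms be confined to a smooth, bounded, empty region $D$, for at most a time $\tau$ from preparation to detection. They are used in independent groups of $n_e$, with arbitrary entanglement in each group. We allow any light pulses, traps, interactions, ancillas and measurements. The control fields are given functions of $t$ and $\vec x$, so the atoms are the only test masses. Let $w$ be the torsion function of $D$,
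\begin{equation}
\nabla^2w=-1\ \text{ in }D,\qquad w=0\ \text{ on }\partial D,
\end{equation}
and let $w_*=w(\vec x_*)$ be its maximum. If the harmonic part of $V$ is unknown, every locally unbiased estimate of $\kappa$ obeys
\begin{equation}
\label{Eqn: limit}
\delta\kappa\geq\frac{1}{m\tau w_*\sqrt{\nat n_e}},
\end{equation}
and the constant cannot be improved. Our argument applies the treatment of nuisance fields in quantum sensor networks \cite{networks} to the space of all harmonic functions. The link between $w$ and the harmonic approximation of $|\vec x|^2$ is known in potential theory \cite{Khavinson}.

To prove the bound, keep $\gamma$ fixed, change $\beta$ by $\theta/2g^2$, and change $\chi$ by $-\theta(w+z^2/2)$. The last function is harmonic in $D$, so it is the potential of a slight change of mass on the walls. By Eqn.~\ref{Eqn: V} the net effect is $V\to V-\theta w$ and $\kappa\to\kappa+\theta$. The geometry seen by the light changes only by $\theta L^2\sim10^{-30}$, which we neglect.

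Each atom's Hamiltonian thus has $\partial_\theta H=-mw$, with $0\leq w\leq w_*$. Adding the constant $mw_*/2$ changes only a global phase, so for a group we may take $\|\partial_\theta H\|\leq n_emw_*/2$. Purify the state and defer all measurements to the end. Then
\begin{equation}
\partial_\theta|\psi(\tau)\rangle=-i\int_0^\tau U(\tau,t)\,\partial_\theta H\,|\psi(t)\rangle\,dt
\end{equation}
has norm at most $n_em\tau w_*/2$. The Fisher information of any measurement is at most $4\|\partial_\theta\psi\|^2$ \cite{QFI}, and it adds over the $\nat/n_e$ groups. The Cram\'er-Rao inequality gives Eqn.~\ref{Eqn: limit}.

To see that the bound is sharp, let $\omega$ be the harmonic measure of $\partial D$ seen from $\vec x_*$. This is the probability measure for which $\int u\,d\omega=u(\vec x_*)$ for every harmonic $u$. Since $V+\kappa w$ is harmonic and $w$ vanishes on the wall,
\begin{equation}
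\int_{\partial D}V\,d\omega-V(\vec x_*)=\kappa w_*
\end{equation}
in every background. Hold each group for the time $\tau$ in a superposition of all atoms at $\vec x_*$ and all atoms at a wall point $\vec\xi$. The relative phase is $n_em\tau[V(\vec\xi)-V(\vec x_*)]$, apart from the known $\mathcal E^2$ correction. At mid-fringe it is read with unit variance per group. Choose finitely many wall points whose weights approximate $\omega$, and share the groups among them in proportion. The weighted mean has the variance of Eqn.~\ref{Eqn: limit}, and its bias tends to zero as the points are refined. This protocol assumes ideal traps and negligible transport time, both of which the bound allows.

For a vertical tube of radius $a$, the proof of the bound applies with $w$ replaced by $(a^2-x_\perp^2)/4$, where $x_\perp$ is the distance from the axis. Restoring units,
\begin{equation}
\label{Eqn: tube}
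\delta\beta\geq\frac{2\hbar c^2}{m\tau g^2a^2\sqrt{\nat n_e}}.
\end{equation}
The height enters only through $\tau$. In this case the change of $\chi$ is just a uniform gravity gradient. For $\theta=g^2$ it is the gradient of 8kg at a distance of 100m. A tower can beat Eqn.~\ref{Eqn: tube} only if its Newtonian gradient is known independently to the corresponding accuracy.

The array fits in a tube with $a=d$ and has $\tau=2T$. Its shot noise, Eqn.~\ref{Eqn: noise}, exceeds the bound for unentangled atoms by the factor $3/q^2$. This approaches 3, since a high enough order permits any $q<1$.

{\it Discussion.}--The non-linearity of gravity can in principle be isolated in the laboratory without a model of the surrounding masses. What is measured is the vacuum equation $R_{\hat0\hat0}=0$, at the order where gravity acts as its own source. Eqn.~\ref{Eqn: tube} shows that this calls for a wide chamber. The limit does not affect the other two tests proposed in \cite{DGHK}, of the equivalence principle and of the velocity-dependent phase, which do not involve $\beta$.

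In a static background the axes can be run one after another. If they are run together, Eqn.~\ref{Eqn: bound} also applies to the Newtonian field of moving masses, because it was derived instant by instant.

We have treated the gravitational background and the statistical error, and we do not claim that the experiment is feasible today. Without gradient compensation \cite{Roura}, the baselines must agree to $\delta\kappa/\Gamma\sim3\times10^{-11}$, and some such method is also needed to keep the contrast. The axes must be held inertial to about $10^{-8}$rad/s. Wave front, pulse duration, magnetic and thermal phases must be controlled to $10^{-6}$rad. We have not computed the relativistic corrections from the Earth's rotation. The precision in Table \ref{Tab: beta} is also far from the $10^{-4}$ reached in the solar system \cite{Will}, although it would be obtained over meters and in a single controlled measurement.

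\end{document}
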